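# The β-Function of Disordered Elastic Interfaces at 4-Loop Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the functional renormalization-group β-function of a disordered elastic interface in its ground state to 4-loop order, one order beyond the result of Wiese, Husemann and Le Doussal. It applies to a general disorder correlator and includes all terms generated by the cusp. In minimal subtraction the new order consists of eight functionals, whose coefficients we give in closed form. As an application we find the stability spectrum of the periodic fixed point to order $\epsilon^4$, where $\epsilon=4-d$.

## 1 Introduction

An elastic interface in a random potential is controlled at large scales by a zero-temperature fixed point, whose coupling is an entire function, the disorder correlator $R(u)$. Fisher [1] derived its flow at one loop and found that $R''$ develops a cusp. Beyond one loop, the cusp produces "anomalous" terms containing $R'''(0^+)$, which the usual Feynman rules leave undetermined. They were fixed at two loops by Chauve, Le Doussal and Wiese [2,3], and at three loops by Wiese, Husemann and Le Doussal [4]. The 3-loop exponents are in [5]. The same order has since been reached at depinning [6].

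To our knowledge, only special cases have been published at four loops.

- In $d=0$, where there are no momentum integrals, the flow was derived in [7,8].
- For periodic disorder $R$ is a quartic polynomial, and its amplitude flows like the coupling of the $O(n)$ model at $n=-2$ [9].
- The higher cumulants of the displacement, which start at order $\epsilon^4$, are known to leading order [10].

None of these determines the flow of a general $R(u)$ near $d=4$. We derive that flow here, and use the last two results as tests.

Our framework is that of [4]: a formal expansion in $R$ at $T=0$, with limits of coinciding replicas taken through non-crossing configurations. No further assumption on the anomalous terms is made. We take from [2,4] the idea of building diagrams recursively from their subdiagrams. It reduces the 4-loop problem to 23 graphs, only one of which needs a separate treatment.

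## 2 Model and basic definitions

The interface $u(x)\in\mathbb R$, $x\in\mathbb R^d$, has ground-state energy

$$E[w]=\min_u\int_x \tfrac12(\nabla u)^2+\tfrac{m^2}{2}(u-w)^2+V(u(x),x).\tag{1}$$

The potential is Gaussian, with $\overline{V(u,x)V(u',x')}=R_0(u-u')\,\delta^d(x-x')$. For uniform $w$ and $w'$, the covariance of $E[w]$ and $E[w']$ per unit volume is the effective correlator $R_{\rm eff}(w-w')$. It equals the 2-replica part of the effective action [8].

All correlators below are even and smooth on $[0,\infty)$, with $R'(0^+)=0$. For $u>0$ we abbreviate

$$r_k=R^{(k)}(u),\qquad s_k=R^{(k)}(0^+),\qquad \langle X\rangle=X(u)-X(0^+),\qquad y=\langle r_2\rangle .\tag{2}$$

For example, $\langle r_3^2r_4\rangle=r_3^2r_4-s_3^2s_4$. Thermal averages never occur. As in [4], the loop measure is normalized so that the massive 1-loop integral is $m^{-\epsilon}/\epsilon$.

## 3 4-loop β-function

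In minimal subtraction, the renormalized dimensionless correlator obeys

$$\boxed{\begin{aligned}-m\partial_mR={}&(\epsilon-4\zeta)R+\zeta uR'+B+\tfrac12F\\&+\left(\tfrac34\zeta(3)-\tfrac18\right)P_1+\tfrac14P_2+\tfrac74P_3+\sum_{i=1}^8c_iS_i+O(R^6).\end{aligned}}\tag{3}$$

Here $\zeta$ without an argument is the roughness exponent. The functionals at one, two and three loops are

$$B=\tfrac12y^2,\quad F=y\langle r_3^2\rangle,\quad P_1=\langle r_3^2\rangle^2,\quad P_2=y^2r_4^2,\quad P_3=y\langle r_3^2r_4\rangle .$$

The 4-loop term is our main result:

| $i$ | $S_i$ | $c_i$ |
|---|---|---|
| 1 | $y\langle r_3^2r_4^2\rangle$ | $\frac{169}{24}+\frac{11}4\zeta(3)+\frac94\zeta(4)$ |
| 2 | $s_3^2\,y\langle r_4^2\rangle$ | $\frac14-\frac32\zeta(3)-\frac34\zeta(4)$ |
| 3 | $y^2r_4^3$ | $\frac43-\frac12\zeta(3)$ |
| 4 | $y^2r_3r_4r_5$ | $\frac83$ |
| 5 | $y\langle r_3^3r_5\rangle$ | $\frac{47}{12}$ |
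| 6 | $y^3r_5^2$ | $\frac1{12}$ |
| 7 | $\langle r_3^2\rangle\langle r_3^2r_4\rangle$ | $-\frac{13}{24}+\frac{17}4\zeta(3)-\frac94\zeta(4)+\frac{35}4\zeta(5)$ |
| 8 | $s_3^2\langle r_3^2\rangle\langle r_4\rangle$ | $\frac54\zeta(5)$ |

Throughout, loop terms are written up to an additive constant, which is fixed by making them vanish when all $r_k=0$. Thus $B$ stands for $\frac12r_2^2-r_2s_2$.

Each $S_i$ is a constant plus $O(u^2)$ at small $u$, so the condition $R'(0^+)=0$ is preserved. The fifth derivative of $R$ enters the flow for the first time at this order. Section 6 converts (3) to the scheme of [4].

## 4 Lifting the ambiguities with the exact renormalization group

### 4.1 Set-up

Replace the propagator $1/(p^2+m^2)$ in (1) by a general kernel $C(x,x')$. At $C=0$ we have $E=\int_xV(w(x),x)$, and varying $C$ gives

$$\delta E=-\frac12\int_{x,x'}\delta C(x,x')\,\frac{\delta E}{\delta w(x)}\frac{\delta E}{\delta w(x')}.$$

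The moments $M_p=\overline{E[w_1]\cdots E[w_p]}$ therefore obey the $T=0$ exact RG hierarchy [8]

$$\delta M_p=-\frac12\sum_{a=1}^p\int_{x,x'}\delta C(x,x')\,\frac{\delta^2M_{p+1}}{\delta w_a(x)\,\delta w_{a'}(x')}\bigg|_{w_{a'}\to w_a}.\tag{4}$$

The replicas stay ordered while the limit is taken.

Consider the term of order $R^V$, with vertices $v=1,\dots,V$ at points $x_v$. Replica $a$ has coordinates $w_a^v=w_a(x_v)$. The initial condition is

$$f_0=\sum\prod_vR(w^v_{a_v}-w^v_{b_v}),$$

summed over all ways of distributing $2V$ replicas in pairs $\{a_v,b_v\}$ among the vertices.

We treat $f_0$, and every function derived from it, as a family of smooth functions $f_\sigma$, one for each ordering $\sigma$ of the replicas. To do so we extend $R$ smoothly from $u\ge0$; the choice of extension drops out. Permuting the replicas permutes the $f_\sigma$.

Call $f$ *regular* if $f_\sigma-f_{\sigma'}$ vanishes to third order on $w_a=w_b$ whenever $\sigma$ and $\sigma'$ differ by exchanging the neighbours $a$ and $b$. The function $f_0$ is regular because $s_1=0$.

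By (4), an edge from $v$ to $v'$ acts as

$$\mathcal L_{vv'}f=-\sum_a\frac{\partial^2f}{\partial w_a^v\,\partial w_{a'}^{v'}}\bigg|_{w_{a'}=w_a},\tag{5}$$

with $a'$ placed next to $a$. For regular $f$ the side on which it is placed is immaterial, since only two derivatives are taken.

### 4.2 The order of the contractions

We need the following form of the consistency observed at lower orders in [2,4].

**Lemma.** The operators (5) preserve regularity, and they commute on regular functions.

*Proof.* Let $J$ be the change in $\mathcal Lf$ when two neighbours $b,c$ are exchanged. Terms with $a\ne b,c$ contribute at third order in $w_b-w_c$. In the term $a=b$, replica $c$ passes both $b$ and $b'$. Each passage gives a function vanishing to third order, and only one of the two derivatives can lower that order. The term $a=c$ is the same. Hence $J$ vanishes to second order. But $J$ is odd under $w_b\leftrightarrow w_c$, so it vanishes to third order.

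Now apply two edges. Terms in which they merge disjoint pairs of replicas do not depend on which edge comes first. In the other terms three replicas merge. One of them, $c$, carries a derivative from each edge, and the other two, $l$ and $l'$, carry one derivative each. The same terms arise in either order.

Suppose the edge ending on $l$ acts first, and average over both sides at each step. The term is then averaged over the orderings

$$cll',\quad lcl',\quad l'cl,\quad l'lc .$$

If the other edge acts first, $cll'$ becomes $cl'l$ and $l'lc$ becomes $ll'c$. Both changes exchange the neighbours $l,l'$, which together carry only two derivatives. By regularity the value is unchanged. ∎

The hierarchy (4) thus integrates to an ordinary graph expansion,

$$R_{\rm eff}=R_0+\sum_G\frac{I_G\,W_G[R_0]}{|{\rm Aut}\,G|},\qquad W_G=\prod_{e\in G}\mathcal L_e\,f_0 .\tag{6}$$

The sum runs over connected graphs with $L$ loops, $L+1$ vertices and $2L$ edges, so that two replicas remain. $I_G$ is the scalar Feynman integral at zero momentum. Automorphisms include permutations of parallel edges.

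### 4.3 Recursive construction

We keep the argument of each vertex as a separate variable, write $\partial_v$ for the derivative with respect to it, and write $r_{k,v}$ and $y_v$ when the vertex must be specified.

Call a graph *tight* if it has $V$ vertices and $2V-2$ edges, and no subgraph with $V'$ vertices has more than $2V'-2$ edges. The lemma gives three rules.

**(a) Only tight graphs contribute.** Otherwise some subgraph has $V'$ vertices and $2V'-1$ edges. Apply these edges first. They leave a function of one replica, which is constant by translation invariance in $w$. A further edge attached to the subgraph annihilates it.

**(b) Tight subgraphs act as vertices.** Apply the edges of a tight subgraph $H$ first. They produce $W_H$, a regular function of the difference of two replicas. Hence $W_G$ follows from $W_{G/H}$ by replacing $R^{(k)}$ at the shrunken vertex with $\partial_{v_1}\cdots\partial_{v_k}W_H$. Here $v_1,\dots,v_k$ are the vertices at which edges leave $H$. The replacement is made both at $u$ and at $0^+$.

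**(c) There is no term linear in $u$.** Regularity gives $\partial_vW_G=0$ at $u=0^+$ for every $v$.

The 1-loop graph, or bubble, has $W=2y_1y_2$. Let $(H;ab)$ be $H$ with a new vertex joined to $a$ and $b$. Shrinking $H$ leaves a bubble, so rule (b) gives

$$W_{(H;ab)}=2y\,\langle\partial_a\partial_bW_H\rangle .\tag{7}$$

### 4.4 Graphs without subdivergences

Apart from the bubble, two graphs up to four loops have no tight proper subgraph: the tetrahedron and the wheel with four spokes. We evaluate them directly.

Split each vertex into two ends, one for each of its replicas. Attach each half-edge to one end, with sign $+$ or $-$ according to the end. Each operator (5) merges two replicas, so $W_G$ sums over attachments that form a forest of two trees.

A vertex of degree $k$ is *outer* if its ends lie in different trees, and then gives $r_k$. Otherwise it is *inner* and gives $\pm s_k$. A connected graph has at least one outer vertex, which justifies our convention for additive constants. The terms with only outer vertices sum to $t(G)\prod_vr_{\deg v}$, where $t(G)$ counts ordered partitions of the edges into two spanning trees.

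Two cancellations restrict the other terms.

1. The sign of an inner vertex of odd degree depends on which of its ends is higher. This is decided by the last edge applied along the path joining those ends. After averaging over sides, a term survives only if every edge decides an even number of such vertices.
2. Glue together the ends of each inner vertex. If a half-edge at an inner vertex lies on no cycle of the glued graph, moving it to the other end changes only the sign. These terms cancel in pairs.

A single inner vertex creates one cycle. By the second cancellation it contributes only if its degree is two.

Now let exactly two vertices $v,v'$ be inner, both of degree three. They must lie in the same tree, which after gluing must contain three disjoint paths from $v$ to $v'$. Splitting detaches one path at $v$ and a different one at $v'$. By the first cancellation, the remaining path must contain the edge applied last among the three paths. This leaves two splittings. In both, the two detached ends lie on opposite sides of that edge, so each gives $-s_3^2$. Either tree may contain the pair, so its total factor is

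$$-4N(v,v')\,s_3^2 .\tag{8}$$

Here $N(v,v')$ counts the spanning trees of $G-v-v'$ whose complement in $G$ is connected, spans $G$, and contains three such paths.

For the **tetrahedron**, $t=12$ and $N=1$ for each pair. This gives entry (i) of Table 1.

For the **wheel**, the first spanning tree has one, two or three spokes, giving $t=8+12+8=28$. Removing two opposite rim vertices leaves a path, and $N=1$. Removing two adjacent ones leaves a triangle, of whose spanning trees only the pair of spokes qualifies, so again $N=1$. The number of inner rim vertices is even, and the hub cannot be the only inner vertex. Therefore

$$W=28r_3^4r_4-24s_3^2r_3^2r_4+\alpha\,s_3^2s_4r_3^2+\alpha's_3^4r_4 .$$

Rule (c) at the hub gives $28-24+\alpha'=0$. Summed over the rim it gives $112-48+2\alpha=0$. Thus $\alpha=-32$, $\alpha'=-4$, and

$$W_{\rm wheel}=28S_7+4S_8 .\tag{9}$$

## 5 Effective disorder and β-function via field theory

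### 5.1 From counterterms to the flow

In $d=4$, a connected subgraph with $V'$ vertices and $E'$ edges has degree of divergence $2(E'-2V'+2)$. In a tight graph, all divergences are therefore logarithmic and sit in tight subgraphs.

Let $K_G$ be the pole part of $I_G$ after subtraction of subdivergences. By rule (b), subtracting a subgraph $H$ amounts to inserting the vertex $W_H$. The standard $R$-operation [11] then shows that (6) is finite when expressed through

$$R_0=\mu^\epsilon\Big[R-\sum_G\frac{K_GW_G[R]}{|{\rm Aut}\,G|}\Big].$$

As usual, the $L$-loop term of the β-function is $L$ times the residue of the simple pole.

Appendix A uses $\delta=\epsilon/2$ and normalizes the bubble to $1/\delta$. If $k_G$ is the coefficient of $1/\delta$ in that convention, then

$$\beta_L=\frac{L}{2^{L-1}}\sum_G\frac{k_G\,W_G}{|{\rm Aut}\,G|}.\tag{10}$$

Setting $\mu=m$ and rescaling $R(u)\to m^{-4\zeta}R(um^\zeta)$ supplies the terms in (3) proportional to $\zeta$.

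For a graph with a cut vertex, $K_G$ is, up to sign, a product of pole parts, and so $k_G=0$. Only 2-vertex-connected graphs enter (10).

### 5.2 Diagrams up to three loops

In Table 1, "12" denotes an edge and "$12^2$" a double edge. The letters are those of [4]. Its diagram (k) is not tight.

**Table 1.**

| Graph | Edges | $\lvert{\rm Aut}\rvert$ | $t$ | $W/t$ | $k_G$ |
|---|---|---|---|---|---|
| bubble | $12^2$ | 4 | 2 | $y_1y_2$ | $1$ |
| (A) | $12^2,13,23$ | 4 | 4 | $\langle r_{3,1}r_{3,2}\rangle y_3$ | $\frac12$ |
| (h) | $12^2,23^2,34^2$ | 16 | 8 | $y_1r_{4,2}r_{4,3}y_4$ | 0 |
| (i) | all six pairs | 24 | 12 | $\prod_vr_{3,v}-\frac13s_3^2\sum_{v<v'}r_{3,v}r_{3,v'}$ | $2\zeta(3)$ |
| (j) | $12^2,13,23,14,24$ | 8 | 8 | $r_{4,1}r_{4,2}y_3y_4$ | $\frac13$ |
| (l) | $12^2,13,23,14,34$ | 2 | 8 | $\langle r_{4,1}r_{3,2}r_{3,3}\rangle y_4$ | $\frac23$ |
| (m) | $12^2,34^2,13,24$ | 16 | 8 | $\langle r_{3,1}r_{3,2}\rangle\langle r_{3,3}r_{3,4}\rangle$ | $-\frac13$ |
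| (n) | $12^2,13^2,14^2$ | 48 | 8 | $r_{6,1}y_2y_3y_4$ | 0 |
| (o) | $12^2,23^2,14,34$ | 8 | 8 | $\langle r_{3,1}r_{4,2}r_{3,3}\rangle y_4$ | $-\frac13$ |
| (p) | $12^2,13,23,14^2$ | 4 | 8 | $r_{5,1}r_{3,2}y_3y_4$ | 0 |
| (q) | $12^2,13,23,34^2$ | 8 | 8 | $\langle r_{3,1}r_{3,2}\rangle r_{4,3}y_4$ | 0 |

Entry (i) follows from (8), and entry (m) from rule (b) with a bubble inserted at vertex 3 of (A). The other 2- and 3-loop entries follow from (7). They agree with the diagrams of [4], including the anomalous terms. Equation (10) now gives (3) up to three loops.

### 5.3 The 4-loop diagrams

We need the tight, 2-vertex-connected graphs with five vertices. Every degree is at least two, and the degrees sum to 16.

*Graphs with a vertex of degree two.* Deleting that vertex leaves one of the nine 3-loop graphs $H$, so $G=(H;ab)$. Up to symmetry, the numbers of pairs giving a 2-connected graph are $1,1,3,6,3,0,4,2,1$ for (h), (i), (j), (l), (m), (n), (o), (p), (q). There are two coincidences, $(l;12)=(j;13)$ and $(p;24)=(o;12)$. This leaves graphs 1–19 of Table 2. Their functionals follow from (7).

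*Graphs with degrees $(4,3,3,3,3)$.* Deleting the vertex of degree four leaves a connected graph with four edges.

- If the deleted vertex had two double edges, the remainder is a path with its middle edge doubled. This gives graph 20.
- If it had one, the remainder is a path with an end edge doubled, or a triangle with a pendant edge. These give graphs 21 and 22.
- If it had none, the remainder is a square. This gives the wheel, graph 23.

Graphs 20 and 21 are (A) with the subgraph on vertices 1, 2, 3 inserted at its vertex of degree two. In both cases rule (b) gives $16S_7$.

Graph 22 is (i) with a bubble inserted at one vertex. There $r_3$ is replaced by $\partial_1^2\partial_2(2y_1y_2)=2r_3r_4$, and $s_3$ by $2s_3s_4$. The result is $24S_7$.

**Table 2.** Here $z=\zeta(3)$.

| No. | Graph | $\lvert{\rm Aut}\rvert$ | $t$ | $W/t$ | $k_G$ |
|---|---|---|---|---|---|
| 1 | $(h;14)$ | 16 | 16 | $S_1$ | $\frac14-\frac z2$ |
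| 2 | $(o;12)$ | 4 | 16 | $S_4$ | $-\frac14$ |
| 3 | $(o;13)$ | 16 | 16 | $S_3$ | $-1+z$ |
| 4 | $(o;14)$ | 4 | 16 | $S_1$ | $-\frac5{12}+\frac z2$ |
| 5 | $(o;24)$ | 8 | 16 | $S_5$ | $-\frac5{12}$ |
| 6 | $(p;34)$ | 4 | 16 | $S_5$ | $-\frac13$ |
| 7 | $(q;14)$ | 4 | 16 | $S_1$ | $-\frac13$ |
| 8 | $(i;12)$ | 4 | 24 | $S_1-\frac13S_2$ | $\frac32z+\frac34\zeta(4)$ |
| 9 | $(j;12)$ | 24 | 16 | $S_6$ | $\frac14$ |
| 10 | $(j;13)$ | 2 | 16 | $S_4$ | $\frac13$ |
| 11 | $(j;34)$ | 8 | 16 | $S_1$ | $-\frac12+z$ |
| 12 | $(l;13)$ | 4 | 16 | $S_4$ | $\frac{11}{12}$ |
| 13 | $(l;14)$ | 2 | 16 | $S_5$ | $\frac54$ |
| 14 | $(l;23)$ | 4 | 16 | $S_3$ | $\frac{11}{12}-\frac z2$ |
| 15 | $(l;24)$ | 2 | 16 | $S_1$ | $\frac54-z$ |
| 16 | $(l;34)$ | 2 | 16 | $S_1$ | $\frac54$ |
| 17 | $(m;12)$ | 8 | 16 | $S_1-S_2$ | $-\frac14$ |
| 18 | $(m;13)$ | 8 | 16 | $S_1$ | $-\frac5{12}+\frac z2$ |
| 19 | $(m;14)$ | 8 | 16 | $S_1$ | $-\frac5{12}$ |
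| 20 | $12^2,23^2,45^2,14,35$ | 16 | 16 | $S_7$ | $\frac14-\frac z2$ |
| 21 | $12^2,13,23,45^2,14,35$ | 4 | 16 | $S_7$ | $-\frac13$ |
| 22 | $12^2,13,14,25,34,35,45$ | 4 | 24 | $S_7$ | $\frac32z-\frac34\zeta(4)$ |
| 23 | wheel | 8 | 28 | $S_7+\frac17S_8$ | $5\zeta(5)$ |

For $L=4$ the prefactor in (10) is $\frac12$. Summing the rows gives the coefficients of Section 3. For example, rows 2, 10 and 12 give

$$c_4=\tfrac12\left(-4\cdot\tfrac14+8\cdot\tfrac13+4\cdot\tfrac{11}{12}\right)=\tfrac83 .$$

This completes the derivation of (3).

## 6 Reparametrization invariance

The coupling used in [4] is $R_{\rm eff}$ itself. Let $f_G$ be the minimally subtracted value of $I_G$ at $m=\mu$. It vanishes for the bubble, and hence for every graph up to three loops that has a cut vertex. In dimensionless form,

$$R_{\rm eff}=R+f_AF+\sum_{i=1}^3e_iP_i+O(R^5),$$

with $e_1=\frac12(f_i+f_m)$, $e_2=f_j$ and $e_3=4f_l+f_o$.

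Define $[X,Y]=DY[X]-DX[Y]$, where $DY[X]$ is the variation of $Y$ along $X$, both at $u$ and at $0^+$. Expanding in powers of $R$, the β-function of $R_{\rm eff}$ is (3) plus

$$2\epsilon f_AF+f_A[B,F]+\sum_ie_i\big(3\epsilon P_i+[B,P_i]\big)+O(\epsilon R^5,R^6).\tag{11}$$

Direct differentiation gives

$$\begin{aligned}[B,F]&=P_1-2P_2+2P_3,\\ [B,P_1]&=-12S_1+4S_2+12S_7,\\ [B,P_2]&=-2S_2+6S_3-2S_6,\\ [B,P_3]&=5S_1-2S_3-4S_4+2S_5+S_7 .\end{aligned}\tag{12}$$

The same eight functionals therefore suffice in both schemes.

From [4], $2f_A=\mathcal C_1+O(\epsilon)$, with $\mathcal C_1=\frac14+\frac{\pi^2}9-\frac16\psi'(\frac13)$. The 3-loop coefficients become

$$\tfrac34\zeta(3)-\tfrac18+\tfrac12\mathcal C_1,\qquad \tfrac14-\mathcal C_1,\qquad \tfrac74+\mathcal C_1 .$$

These are exactly $\mathcal C_2$, $\mathcal C_3$ and $\mathcal C_4$ of [4]. We do not evaluate the $e_i$ or the $O(\epsilon)$ part of $f_A$, since critical exponents do not depend on them.

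The $\zeta(4)$ terms in (3) sum to $-\frac3{16}\zeta(4)[B,P_1]$, so a reparametrization removes them from the 4-loop term. This is the pattern familiar from ordinary massless field theories [12], and here it includes the anomalous terms.

## 7 Periodic disorder and tests

### 7.1 The fixed point

Set $\zeta=0$ and $R=\frac g{24}u^2(1-u)^2+\text{const}$ on $[0,1]$. The loop terms are then quartic, symmetric about $u=\frac12$, and have zero slope at $0^+$. The flow therefore closes, with 4-loop coefficient $24(\frac12c_1+\frac14c_3+c_7)$:

$$\begin{aligned}-m\partial_mg={}&\epsilon g+3g^2+6g^3+\left(\tfrac{39}2+18\zeta(3)\right)g^4\\&+\left(\tfrac{159}2+132\zeta(3)-27\zeta(4)+210\zeta(5)\right)g^5 .\end{aligned}\tag{13}$$

With $x=\epsilon/3$, the fixed point is

$$-g^*=x+2x^2+\left(\tfrac32-6\zeta(3)\right)x^3+\left(\tfrac32-16\zeta(3)-9\zeta(4)+70\zeta(5)\right)x^4+O(x^5).$$

### 7.2 Stability spectrum

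Perturb $R$ by a polynomial of degree $k\ge4$, even in $u-\frac12$ and with zero slope at $0^+$. The linearized flow does not raise the degree, so its eigenvalues are read off from the top coefficient:

$$\Lambda_k=\epsilon+\sum_{j=2}^5\gamma_j\,k(k-1)\cdots(k-j+1),$$

$$\begin{aligned}\gamma_2&=\tfrac12g+\tfrac12g^2+2g^3+(c_1+c_3)g^4,\\ \gamma_3&=\tfrac12g^2+\left(\tfrac54+3\zeta(3)\right)g^3+(c_1+4c_7)g^4,\\ \gamma_4&=g^3+\left(c_1+\tfrac34c_3+c_7\right)g^4,\\ \gamma_5&=\left(\tfrac14c_4+\tfrac12c_5\right)g^4 .\end{aligned}$$

At $g=g^*$ we find, for $k=4,6,8,\dots$,

$$\Lambda_k=\epsilon-\tfrac12k(k-1)x+k(k-1)(k-3)\big[\gamma_3+(k-2)\gamma_4+(k-2)(k-4)\gamma_5\big],\tag{14}$$

where, up to $O(x^5)$,

$$\begin{aligned}\gamma_3&=\tfrac12x^2+\left(\tfrac34-3\zeta(3)\right)x^3+\left(\tfrac78-\tfrac{17}4\zeta(3)-\tfrac{27}4\zeta(4)+35\zeta(5)\right)x^4,\\ \gamma_4&=-x^3+\left(\tfrac32+\tfrac{53}8\zeta(3)+\tfrac{35}4\zeta(5)\right)x^4,\\ \gamma_5&=\tfrac{21}8x^4 .\end{aligned}$$

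The leading exponent $\Lambda_4$ is $\omega_{\rm RP}$ of [5], and also follows from the $O(-2)$ model. The first few eigenvalues were studied at lower order in [13]. For $k\ge6$, the $\epsilon^4$ term depends on vertices of degree five, which $\phi^4$ theory does not have. For example,

$$\Lambda_6=-4\epsilon+5\epsilon^2-\left(\tfrac{65}6+10\zeta(3)\right)\epsilon^3+\left(\tfrac{1115}{36}+\tfrac{445}{18}\zeta(3)-\tfrac{15}2\zeta(4)+\tfrac{700}9\zeta(5)\right)\epsilon^4+O(\epsilon^5).$$

### 7.3 Comparison with known results

**The $O(-2)$ model.** When all degrees are at most four, $t(G)$ is proportional to the $O(n)$ weight of $G$ at $n=-2$ [9,14]. Indeed, (13) is the 4-loop $O(n)$ β-function [15] at $n=-2$, with coupling $-\frac32g$ in the convention where its 1-loop coefficient is $(n+8)/3$.

**Loop-erased random walks.** A second combination of our coefficients gives

$$2+2\gamma_2=2-\frac\epsilon3-\frac{\epsilon^2}9+\left(\frac{2\zeta(3)}9-\frac1{18}\right)\epsilon^3-\left(\frac{70\zeta(5)}{81}-\frac{\zeta(4)}6-\frac{17\zeta(3)}{162}+\frac7{324}\right)\epsilon^4 .$$

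This is the fractal dimension found in [9].

**The anomalous part of the wheel.** Take two samples that are independent except for a weak cross-correlator $R_{12}$, as in [16]. Outer vertices then carry $R_{12}$ and inner ones carry $R$, so $R_{12}$ flows with the part of (3) linear in the $r_k$.

To first order, the covariance of the two energies is $\overline{R_{12}(w+u_1-u_2)}$, where $u_1$ and $u_2$ are the independent displacements. Write $\overline{u^4}^{\,c}\simeq\frac12\mathcal A_4\ln(1/m)$. The coefficient of $r_4$ in the linear flow is then $\mathcal A_4/24$.

In (3) this coefficient is $-c_8s_3^4$. With $s_3=\epsilon/6$ at leading order,

$$\mathcal A_4=-\tfrac{15}8\zeta(5)\,(\epsilon/3)^4 .$$

This agrees with the value obtained in [10] from a functional determinant.

None of these tests involves $c_4$, $c_5$ or $c_6$. The three integrals special to those coefficients are each evaluated in two ways in Appendix A.

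## 8 Conclusions

Equation (3) extends the equilibrium β-function to four loops for general disorder. It gives the stability spectrum (14) of the periodic fixed point. It also determines the $\epsilon^4$ term of the random-bond roughness exponent. Extracting that number requires a numerical solution of the fixed-point equation, as in [5], which we have not carried out. Our derivation orders the replicas along a line, so it does not apply to fields with several components.

## Appendix A. Loop integrals

### A.1 Conventions and strategy

Set $d=4-2\delta$ and $z=\zeta(3)$. Normalize the measure so that the massless bubble is $X/\delta$, with $X=p^{-2\delta}$. We remove a factor $1/\delta$ for each loop, and write $(a,b,c,e)$ for $a+b\delta+c\delta^2+e\delta^3$.

The polynomial $\kappa_G=\delta^LK_G$ consists of the first $L$ terms of the subtracted graph. Its last entry is $k_G$, and the counterterm is $Z_G=-\kappa_G$. Lines and subgraphs in series may be reordered without changing the integral.

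The 1-loop integral with indices $\alpha$ and $\beta$ is [17]

$$G(\alpha,\beta)\propto v(\alpha)v(\beta)v(d-\alpha-\beta),\qquad v(\alpha)=\frac{\Gamma(d/2-\alpha)}{\Gamma(\alpha)} .$$

Define $a_{mn}=\delta\,G(1+m\delta,1+n\delta)$ and $a_n=a_{n0}$. Then $a_0=1$, and

$$\begin{aligned}a_1&=\tfrac12(1,1,3,9-6z),& a_2&=\tfrac13(1,2,8,32-16z),\\ a_3&=\tfrac14(1,3,15,75-30z),& a_{11}&=\tfrac13(1,2,8,32-22z),\\ a_{21}&=\tfrac14(1,3,\dots).\end{aligned}$$

We also need $h_n=-\delta\,G(2,n\delta)=n\big(1-(n+1)\delta\big)a_n$.

The poles $K_G$ do not depend on masses or external momenta, provided the graph is infrared finite [11,18]. We let a momentum $p$ flow between two vertices, the terminals. All lines are massless except for some two-line paths. In every case below, removing the massive paths leaves the smallest tight subgraph containing both terminals, so there is no infrared divergence.

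For $p\gg m$, a massive path acts as $k^{-4}$ plus a term concentrated at $k=0$. Since the poles do not depend on $m$, the weight of this term can be set to $1/\delta$.

Two linear operations on a two-terminal graph suffice for most cases:

$$\mathcal EX^n=a_nX^{n+1},\qquad \mathcal DX^n=X^n-h_nX^{n+1}.$$

The operation $\mathcal E$ adds a line in series and then a line in parallel. The operation $\mathcal D$ adds a massive path in parallel. A massive path in parallel with a single line multiplies that line by $Y=1-(1-2\delta)X$. At the end we set $X=1$.

### A.2 Two and three loops

The subtracted bubble is $b=X-1$. The subtracted graph (A), with terminals 1 and 3, is $\hat A=\mathcal Eb+Z_A$. We find

$$\begin{aligned}\mathcal Eb&:&\kappa_A&=(-\tfrac12,\tfrac12),\\ \mathcal E(b^2)&:&\kappa_m=\kappa_o&=(\tfrac13,-\tfrac13,-\tfrac13),\\ \mathcal E\hat A&:&\kappa_l&=(\tfrac16,-\tfrac12,\tfrac23),\\ \mathcal D^2b+2Z_A&:&\kappa_j&=(\tfrac13,-\tfrac23,\tfrac13).\end{aligned}$$

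Let $\Phi(\alpha)$ be the massless 2-loop propagator diagram with index $\alpha$ on its central line and unit indices elsewhere. It obeys Kazakov's recurrence [19],

$$(\alpha+\delta)\Phi(1+\alpha)=(1-\alpha-2\delta)\Phi(\alpha)-2(1-2\alpha-3\delta)\,G(1,1+\alpha)\,G(1,1+\alpha+\delta).$$

At $\alpha=0$ this gives the known value

$$\psi:=\delta^2\Phi(1)=(0,0,6z,9\zeta(4)-12z).$$

The tetrahedron is $\psi a_2X^3$, so $\kappa_i=(0,0,2z)$.

Graph (j) with terminals 3 and 4 is $\varphi_jX^3$, where $\varphi_j=\delta^2\Phi(\delta)$. Using the recurrence at $\alpha=\delta$, together with $\Phi(1+\delta)=6z+O(\delta)$,

$$\varphi_j=\frac{2(1-5\delta)a_1a_2+12z\delta^3}{1-3\delta}=\tfrac13(1,1,1,-7+14z).$$

Graph (l) with terminals 2 and 4 is $\varphi_lX^3$. It is the same 2-loop diagram with index $\delta$ on an outer line. One application of the triangle rule [17] gives

$$\varphi_l=\frac{\delta(a_1-a_{11})-h_1+h_2}{1-3\delta}=\tfrac16(1,3,13,55-46z).$$

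### A.3 Four loops

Counterterms added outside the operators belong to subgraphs whose contraction leaves only 1-loop factors. Each such factor equals one.

| Graphs | Subtracted value | $\kappa_G$ |
|---|---|---|
| 1, 20 | $\mathcal E(b^3)$ | $(-\frac14,\frac14,\frac14,\frac14-\frac z2)$ |
| 2, 17 | $\mathcal E[b(\mathcal Db+Z_A)]+Z_m$ | $(-\frac5{24},\frac5{12},\frac1{24},-\frac14)$ |
| 3 | $\mathcal D^2(b^2)+2Z_o$ | $(-\frac16,\frac13,\frac13,-1+z)$ |
| 4, 18 | $\mathcal E[\mathcal E(b^2)+Z_m]$ | $(-\frac1{12},\frac14,-\frac1{12},-\frac5{12}+\frac z2)$ |
| 5, 19 | $\mathcal E[a_{11}X^3-2a_1X^2+X+Z_m]$ | $(-\frac1{12},\frac14,-\frac1{12},-\frac5{12})$ |
| 6, 7, 21 | $\mathcal E(b\hat A)$ | $(-\frac18,\frac13,-\frac5{24},-\frac13)$ |
| 8 | $\mathcal E[\psi a_2X^3+Z_i]$ | $(0,0,-\frac32z,\frac32z+\frac34\zeta(4))$ |
| 9 | $\mathcal D^3b+3Z_A+3Z_j$ | $(-\frac14,\frac34,-\frac34,\frac14)$ |
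| 10 | $\mathcal E^2(\mathcal Db+Z_A)+Z_A+Z_j+Z_l$ | $(-\frac18,\frac12,-\frac78,\frac13)$ |
| 11 | $\mathcal E[\varphi_jX^3-X^2+2Z_AX+Z_j]$ | $(-\frac1{12},\frac13,-\frac5{12},-\frac12+z)$ |
| 12 | $\mathcal D^2\hat A+2Z_l$ | $(-\frac1{12},\frac5{12},-\frac{13}{12},\frac{11}{12})$ |
| 13, 16 | $\mathcal E[\mathcal E\hat A+Z_l]$ | $(-\frac1{24},\frac14,-\frac{19}{24},\frac54)$ |
| 14 | $\mathcal E^2(bY)+Z_A+2Z_l$ | $(-\frac1{12},\frac5{12},-\frac{13}{12},\frac{11}{12}-\frac z2)$ |
| 15 | $\mathcal E[\varphi_lX^3-a_1X^2+Z_AX+Z_l]$ | $(-\frac1{24},\frac14,-\frac{19}{24},\frac54-z)$ |
| 22 | $\psi(a_{21}-a_2)$ | $(0,0,-\frac z2,\frac32z-\frac34\zeta(4))$ |
| 23 | known primitive graph [15] | $(0,0,0,5\zeta(5))$ |

As an example, the entry for graph 10 expands to

$$a_1a_2-h_1a_2a_3+(Z_A-1)a_1+Z_A+Z_j+Z_l,$$

with $a_1a_2=\frac16(1,3,13,55-22z)$ and $h_1a_2a_3=\frac1{24}(1,4,25,140-52z)$.

Thirteen of these sixteen integrals also occur in $\phi^4$ theory [15]. The exceptions are graphs 9, 10 and 12. Choosing different terminals for them gives, respectively,

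$$\begin{gathered}\mathcal E(\mathcal D^2b+2Z_A+Z_j)+Z_A+2Z_j,\\ \mathcal D\mathcal E(\mathcal Db+Z_A)+Z_A+Z_j+Z_l,\\ \mathcal E(\mathcal D\hat A+Z_l)+Z_l .\end{gathered}$$

These expand to the same $\kappa_G$ as in the table.
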